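\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}{\noindent\scshape Proof\normalfont.}{\hfill$\Box$\medskip}

\newcommand{\expo}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}\,}

\begin{document}

\title{Dirac Bound States in the Extreme Kerr Geometry: \\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schmid's necessary and sufficient condition for bound states of the Dirac equation outside an
extreme Kerr-Newman black hole, including the Laguerre form of the radial eigenfunctions. An energy identity fixes the
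frequency. After that, a weighted Laplace transform of the radial eigenfunction satisfies a first order equation with a
scalar coefficient, from which all remaining conditions are read off. Neither asymptotic integration theorems nor Bessel
or Whittaker functions are needed. We also prove Schmid's existence theorem for the extreme Kerr case, without
spectral or perturbation theory for the angular operator.
\end{abstract}

\section{Introduction}

An extreme Kerr-Newman black hole with mass $M>0$, angular momentum $J=aM$ and charge $Q$ is characterized by
$M^2=a^2+Q^2$. Its horizon lies at $r=\rho:=M$, and the exterior region $r>\rho$ carries the Boyer-Lindquist metric
\begin{equation*}
\d s^{2} = \frac{\Delta}{U}\left(\d t - a\sin^{2}\theta\,\d\phi\right)^{2}
- \frac{U}{\Delta}\,\d r^{2} - U\,\d\theta^{2}
- \frac{\sin^{2}\theta}{U}\left(a\,\d t - (r^{2}+a^{2})\,\d\phi\right)^{2}
\end{equation*}
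with $\Delta=(r-\rho)^2$ and $U=r^2+a^2\cos^2\theta$. Consider a Dirac particle of mass $m\geq 0$ and charge $e$ in
this region, and fix an azimuthal quantum number $k\in\Z+\frac12$. For spinors
\begin{equation*}
\Psi=\expo^{-i\omega t}\expo^{-ik\phi}\,(f_1g_1,\ f_2g_2,\ f_2g_1,\ f_1g_2)^{\top},\qquad\omega\in\R,
\end{equation*}
the Dirac equation separates (see \cite{Ch}, \cite{Page}; our notation is that of \cite{Schmid}). The function
$f=(f_1,f_2)^\top$ of $r$ has to solve
\begin{equation} \label{Radial}
\begin{pmatrix}
(r-\rho)\partial_r + \frac{iV}{r-\rho} & imr-\lambda \\[1ex]
-imr-\lambda & (r-\rho)\partial_r - \frac{iV}{r-\rho}
\end{pmatrix}f = 0,
\end{equation}
and the function $g=(g_1,g_2)^\top$ of $\theta$ has to solve
\begin{equation} \label{Angular}
\begin{pmatrix}
\partial_\theta+\frac{\cot\theta}{2}-W & \lambda-am\cos\theta \\[1ex]
\lambda+am\cos\theta & -\partial_\theta-\frac{\cot\theta}{2}-W
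\end{pmatrix}g = 0.
\end{equation}
Here $\lambda\in\R$ is the separation parameter, and
\begin{equation*}
V:=\omega(r^2+a^2)+ka+eQr,\qquad W:=a\omega\sin\theta+\frac{k}{\sin\theta}.
\end{equation*}
The spinor $\Psi$ is a \emph{bound state} if $f$ and $g$ are nontrivial and
\begin{equation} \label{Integral}
\int_{\rho}^{\infty}|f|^{2}\,\frac{r^{2}+a^{2}}{\Delta}\,\d r<\infty,\qquad
\int_{0}^{\pi}|g|^{2}\sin\theta\,\d\theta<\infty.
\end{equation}
A nontrivial solution of \eqref{Radial} with the first of these properties is a \emph{radial eigenfunction}. If
\eqref{Angular} has a nontrivial solution with the second property, then $\lambda$ is an \emph{angular eigenvalue}.
We call $\omega$ an \emph{energy eigenvalue} if a radial eigenfunction exists for some angular eigenvalue $\lambda$.

Non-extreme black holes admit no bound states (see \cite{FKSY}). In the extreme case, Schmid \cite{Schmid} characterized
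the energy eigenvalues and showed that they do occur for $Q=0$. These two results are Theorems \ref{Result} and
\ref{Existence} below. His proof applies asymptotic theorems of Eastham and Levinson at both ends of the radial interval,
excludes the threshold $|\omega|=m$ in three subcases, two of them with Bessel functions, and obtains the quantization
condition from the asymptotics of Kummer's function. The existence part also needs oscillation theory and analytic
perturbation theory for the angular operator. Winklmeier and Yamada \cite{WY} rederived some of the necessary conditions
from criteria for absolutely continuous spectrum and theorems of Levinson type, and they extended the existence result to
charged black holes. For the threshold and the quantization condition they refer to \cite{Schmid}.

The present proof uses none of these tools. Once $\omega$ is fixed by an energy identity, the radial equation reads
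$xf'=(A+xB)f$ with $x=r-\rho$ and matrices satisfying $A^2=\kappa^2$, $B^2=\gamma^2$ and $AB+BA=2b$, where $\kappa$,
$\gamma$, $b$ are scalars. If $F$ is the Laplace transform of $x^\kappa f$, then $G(p):=(p-B)F(p)$ solves
\begin{equation*}
G'(p)=-\frac{2(\kappa p+b)}{p^2-\gamma^2}\,G(p),\qquad \re p>0.
\end{equation*}
The decay of $G$ at infinity gives $\kappa>\frac12$, its growth near the imaginary axis gives $\gamma>0$, and its
holomorphy at $p=\gamma$ is the quantization condition. Inverting the transform produces the Laguerre polynomials.

Several ingredients are old. Laplace's method for Coulomb problems goes back to Schr\"odinger \cite{Sch}, and it has been
applied to second order equations derived from Dirac systems, for instance in \cite{EI}. Lowering the rank of a system by
a power weight and a Laplace transform is the mechanism behind Harnad duality and middle convolution (see
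\cite{Yamakawa}). The energy function in Lemma \ref{Energy} is a standard device for Dirac systems. Pr\"ufer's angle,
with a matching condition at $\theta=\frac\pi2$, was used in \cite{NS} to compute angular eigenvalues, and Pr\"ufer
angles give existence results in the zero-gravity Kerr-Newman geometry \cite{KLT}. The matrices $S$ and $T$ in
\eqref{ST} are taken from \cite{Schmid}. Our contribution is to transform the normalizable solution itself, with no prior
knowledge of its asymptotics or of the signs of $\kappa^2$ and $\gamma^2$, so that one equation replaces the separate
analyses described above.

Section 2 contains a lemma on the angular equation, which is needed only for the existence theorem. In Section 3 we prove
the characterization of the energy eigenvalues, and in Section 4 we combine the two to obtain bound states for $Q=0$.

\section{The Angular Dirac Equation}

Throughout this section $a\omega=-\frac k2$, which is the value relevant for the Kerr case, and $L:=am$ is a real
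parameter. For $h:=\sqrt{\sin\theta}\,g$, equation \eqref{Angular} becomes
\begin{equation} \label{h}
h_1'=Wh_1-(\lambda-L\cos\theta)h_2,\qquad h_2'=(\lambda+L\cos\theta)h_1-Wh_2
\end{equation}
with $W=k\left(\frac{1}{\sin\theta}-\frac{\sin\theta}{2}\right)$, and the second condition in \eqref{Integral} becomes
$h\in L^2(0,\pi)^2$.

\begin{lemma} \label{Phase}
There is a continuous function $\Theta:\R^2\to\R$ such that $\lambda$ is an angular eigenvalue whenever
$\Theta(L,\lambda)\in\frac\pi4+\pi\Z$, and
\begin{equation*}
\Theta(L,\lambda)\geq\frac\pi4\left(\lambda-|L|-2|k|\right)-\frac\pi2\qquad\text{for }\lambda>|L|.
\end{equation*}
\end{lemma}

\begin{proof}
The substitution $(k,L,h_1,h_2)\mapsto(-k,-L,h_2,-h_1)$ preserves \eqref{h}, so we may take $k>0$. Then
$w(\theta):=\exp\int_{\pi/2}^\theta W$ is increasing and at most $1$ on $(0,\frac\pi2]$. The kernel of the Volterra system
\begin{equation*}
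u_1(\theta)=1-\int_0^\theta(\lambda-L\cos t)u_2(t)\,\d t,\quad
u_2(\theta)=\int_0^\theta\frac{w(t)^2}{w(\theta)^2}(\lambda+L\cos t)u_1(t)\,\d t
\end{equation*}
is therefore bounded by $|\lambda|+|L|$, and the $j$-th term of its Neumann series is bounded by
$(|\lambda|+|L|)^j\theta^j/j!$. Hence it has a real solution $u$, continuous in
$(\theta,L,\lambda)\in[0,\frac\pi2]\times\R^2$, with $u(0)=(1,0)^\top$. The function $h:=wu$ is a bounded nontrivial
solution of \eqref{h} on $(0,\frac\pi2]$. In particular $u$ has no zeros, so it has a jointly continuous polar angle
$\vartheta$ with $\vartheta=0$ at $\theta=0$. Let $\Theta(L,\lambda)$ be the value of $\vartheta$ at $\theta=\frac\pi2$.

If $\Theta\in\frac\pi4+\pi\Z$, then $h_1(\frac\pi2)=h_2(\frac\pi2)$. Since $(h_2(\pi-\theta),h_1(\pi-\theta))^\top$
also solves \eqref{h}, it continues $h$ to a bounded solution on $(0,\pi)$, and $\lambda$ is an angular eigenvalue.

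Finally, \eqref{h} gives
\begin{equation*}
\vartheta'=\lambda+L\cos\theta\cos2\vartheta-W\sin2\vartheta .
\end{equation*}
For $\lambda>|L|$ the right hand side is positive where $\vartheta=-\frac\pi2$, so $\vartheta$ stays above
$-\frac\pi2$. On $[\frac\pi4,\frac\pi2]$ we have $0<W\leq2k$ and thus $\vartheta'\geq\lambda-|L|-2k$. Integration over
this interval yields the estimate.
\end{proof}

\section{The Radial Dirac Equation}

Now $a$, $Q$, $\omega$ and $\lambda$ are arbitrary again. In the variable $x:=r-\rho$ we have
$V=\tau+\mu x+\omega x^2$ with
\begin{equation*}
\tau:=\omega(\rho^2+a^2)+ka+eQ\rho,\qquad \mu:=2\rho\omega+eQ,
\end{equation*}
and \eqref{Radial} takes the form
\begin{equation} \label{Rx}
x^2f'=\left(\tau D+xA+x^2B\right)f,\qquad x\in(0,\infty),
\end{equation}
where
\begin{equation*}
D:=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad
A:=\begin{pmatrix}-i\mu&\lambda-i\rho m\\ \lambda+i\rho m&i\mu\end{pmatrix},\quad
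B:=\begin{pmatrix}-i\omega&-im\\ im&i\omega\end{pmatrix}.
\end{equation*}
Since $\rho>0$, the first condition in \eqref{Integral} says precisely that $f$ and $f/x$ are square integrable on
$(0,\infty)$.

\begin{lemma} \label{Energy}
If a radial eigenfunction exists, then $\tau=0$.
\end{lemma}

\begin{proof}
Equation \eqref{Rx} can be written as $x^2f'=DHf$ with the Hermitian polynomial
\begin{equation*}
H(x):=\begin{pmatrix}V&x(mr+i\lambda)\\ x(mr-i\lambda)&V\end{pmatrix},\qquad H(0)=\tau I .
\end{equation*}
As $D$ is skew-Hermitian, the real function $E:=f^*Hf$ satisfies
\begin{equation*}
E'=f^*H'f+2x^{-2}\,\re\left[(Hf)^*D(Hf)\right]=f^*H'f .
\end{equation*}
Suppose that $\tau\neq0$. On some interval $(0,\delta]$ we then have $\frac12|\tau||f|^2\leq|E|\leq2|\tau||f|^2$, and
$f$ has no zeros. Thus $E'/E$ is bounded there. Consequently $|E|$, and with it $|f|$, is bounded away from zero on
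$(0,\delta]$, so that $f/x$ is not square integrable.
\end{proof}

From now on $\tau=0$, and the radial equation is
\begin{equation} \label{R0}
xf'=(A+xB)f .
\end{equation}
Define $b\in\R$ and $\kappa,\gamma\in\C$ with $\re\kappa\geq0$, $\re\gamma\geq0$ by
\begin{equation*}
\kappa^2=\lambda^2+\rho^2m^2-\mu^2,\qquad \gamma^2=m^2-\omega^2,\qquad b=\rho m^2-\omega\mu .
\end{equation*}
Identifying scalars with multiples of $I$, we have $A^2=\kappa^2$, $B^2=\gamma^2$ and $AB+BA=2b$. If $Av=\kappa v$, then
$(A+\kappa)(p+B)v=(2\kappa p+AB+BA)v$, and therefore
\begin{equation} \label{Key}
(A+\kappa)(p-B)^{-1}v=\frac{2(\kappa p+b)}{p^2-\gamma^2}\,v,\qquad p\neq\pm\gamma .
\end{equation}
On the half plane $\Pi:=\{p\in\C:\re p>0\}$ we consider the transform
\begin{equation} \label{F}
F(p):=\int_0^\infty x^{\kappa}\expo^{-px}f(x)\,\d x .
\end{equation}
We shall use the uniqueness theorem for the Laplace transform: a continuous function whose transform converges absolutely
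and vanishes for all large real $p$ is zero.

\begin{lemma} \label{Laplace}
Let $f$ be a radial eigenfunction. Then $F$ and $G(p):=(p-B)F(p)$ are holomorphic on $\Pi$, $G\not\equiv0$, and
\begin{equation} \label{G}
G(p)=(A+\kappa)\int_0^\infty x^{\kappa-1}\expo^{-px}f(x)\,\d x .
\end{equation}
Moreover, $AG=\kappa G$ and
\begin{equation} \label{ODE}
G'(p)=-\frac{2(\kappa p+b)}{p^2-\gamma^2}\,G(p),\qquad p\in\Pi\setminus\{\gamma\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y(x):=x^\kappa\expo^{-px}f(x)$. By the Cauchy-Schwarz inequality, $y$ and $y/x$ are integrable, locally uniformly
in $p\in\Pi$. So both integrals are holomorphic, and $F\not\equiv0$ implies $G\not\equiv0$. By \eqref{R0},
\begin{equation*}
y'=(A+\kappa)\frac yx-(p-B)y .
\end{equation*}
Hence $y'$ is integrable and $y$ has limits at $0$ and $\infty$. They vanish, because $y/x$ and $y$ are integrable.
Integrating over $(0,\infty)$ we get \eqref{G}, and $AG=\kappa G$ follows from $(A-\kappa)(A+\kappa)=0$. Differentiation
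of \eqref{G} gives $G'=-(A+\kappa)F=-(A+\kappa)(p-B)^{-1}G$, which is \eqref{ODE} by \eqref{Key}.
\end{proof}

\begin{lemma} \label{Signs}
If a radial eigenfunction exists, then $\kappa>\frac12$ and $\gamma>0$.
\end{lemma}

\begin{proof}
Let $s:=\re\kappa$, and let $p\to\infty$ along the real axis. The coefficient in \eqref{ODE} is $-2\kappa/p+O(p^{-2})$,
so $p^{2s}|G(p)|$ has a positive limit. On the other hand, \eqref{G} gives
\begin{equation*}
p^{s+\frac12}|G(p)|\leq\|A+\kappa\|\int_0^\infty\chi_p(x)\,\frac{|f(x)|}{x}\,\d x,\qquad
\chi_p(x):=p^{\frac12}(px)^s\expo^{-px}.
\end{equation*}
The $L^2$ norm of $\chi_p$ on $(0,\infty)$ does not depend on $p$, while its norm on $(\delta,\infty)$ tends to zero for
each $\delta>0$. Thus $\chi_p\to0$ weakly in $L^2$, and the integral tends to zero. It follows that $2s>s+\frac12$.
As $\kappa^2$ is real, this means $\kappa>\frac12$.

Next, write $\xi:=\re p$. Since $\kappa>\frac12$, the $L^2$ norm of $x^{\kappa-1}\expo^{-px}$ is a finite multiple of
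$\xi^{\frac12-\kappa}$, and \eqref{G} yields
\begin{equation} \label{Bound}
\xi^{\kappa}|G(p)|\leq\mathrm{const}\cdot\sqrt{\xi},\qquad p\in\Pi .
\end{equation}
Suppose that $\gamma^2\leq0$. Then the circle $p(t)=1+\sqrt{1-\gamma^2}\,\expo^{it}$ reaches the imaginary axis. On this
circle,
\begin{equation*}
p^2-\gamma^2=p^2-1+|p-1|^2=2\xi(p-1),\qquad \dot p=i(p-1),\qquad \dot\xi=-\im p .
\end{equation*}
Along the arc that lies in $\Pi$, equation \eqref{ODE} therefore reads
\begin{equation*}
\frac{\d G}{\d t}=-\frac{i(\kappa p+b)}{\xi}\,G,\qquad\text{whence}\qquad
\frac{\d}{\d t}|G|^2=-2\kappa\,\frac{\dot\xi}{\xi}\,|G|^2 .
\end{equation*}
So $\xi^\kappa|G|$ is constant on the arc. Letting $\xi\to0$ in \eqref{Bound} shows that the constant is zero. Then
$G\equiv0$ by the identity theorem, contrary to Lemma \ref{Laplace}.
\end{proof}

For $\gamma>0$ we set $\sigma:=1$ if $\omega\geq0$, $\sigma:=-1$ if $\omega<0$, and
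\begin{gather}
\alpha:=\frac{b}{\gamma}=\frac{\rho m^2-\omega\mu}{\sqrt{m^2-\omega^2}},\qquad
\beta:=\frac{(\rho|\omega|-\sigma\mu)m}{\sqrt{m^2-\omega^2}}, \nonumber\\
S:=\frac1{\sqrt2}\begin{pmatrix}-1&i\sigma\\-\sigma&-i\end{pmatrix},\qquad
T:=\begin{pmatrix}-\sqrt{m-|\omega|}&\sqrt{m-|\omega|}\\ \sqrt{m+|\omega|}&\sqrt{m+|\omega|}\end{pmatrix}.\label{ST}
\end{gather}
The matrix $P:=ST$ diagonalizes $B$. Indeed, multiplying out gives
\begin{equation*}
S^{-1}(A+xB)S=\begin{pmatrix}\sigma\lambda&\rho m-\sigma\mu+(m-|\omega|)x\\
\rho m+\sigma\mu+(m+|\omega|)x&-\sigma\lambda\end{pmatrix}
\end{equation*}
and then
\begin{equation} \label{Basis}
P^{-1}AP=\begin{pmatrix}-\alpha&-\beta-\sigma\lambda\\ \beta-\sigma\lambda&\alpha\end{pmatrix},\qquad
P^{-1}BP=\begin{pmatrix}-\gamma&0\\0&\gamma\end{pmatrix}.
\end{equation}
The generalized Laguerre polynomials are
\begin{equation*}
L_n^{(\nu)}(z):=\frac{\Gamma(n+\nu+1)}{n!}\sum_{j=0}^n\binom nj\frac{(-z)^j}{\Gamma(j+\nu+1)} .
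\end{equation*}
Termwise integration and the binomial theorem show that, for $\nu>0$ and $p\in\Pi$,
\begin{equation} \label{Laguerre}
\int_0^\infty x^{\nu}\expo^{-(p+\gamma)x}L_n^{(\nu)}(2\gamma x)\,\d x
=\frac{\Gamma(n+\nu+1)}{n!}\,\frac{(p-\gamma)^n}{(p+\gamma)^{n+\nu+1}} .
\end{equation}

\begin{theorem}[Schmid] \label{Result}
A real number $\omega$ is an energy eigenvalue if and only if there is an angular eigenvalue $\lambda$ for which
\begin{equation} \label{Conditions}
\omega=-\frac{ka+eQ\rho}{a^2+\rho^2},\qquad m^2-\omega^2>0,\qquad \lambda^2+\rho^2m^2-\mu^2>\frac14,
\end{equation}
and for which $N:=-\alpha-\kappa$ satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $N=0$ and $\beta-\sigma\lambda=0$;
\item[\rm(b)] $N$ is a positive integer.
\end{itemize}
The radial eigenfunctions for such $\omega$ and $\lambda$ are the nonzero multiples of
\begin{equation} \label{Eigen}
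x^\kappa\expo^{-\gamma x}ST\begin{pmatrix}1\\0\end{pmatrix}\quad\text{or}\quad
x^\kappa\expo^{-\gamma x}ST\begin{pmatrix}N\,L_N^{(2\kappa)}(2\gamma x)\\[1ex]
(\beta-\sigma\lambda)L_{N-1}^{(2\kappa)}(2\gamma x)\end{pmatrix}
\end{equation}
in case {\rm(a)} or {\rm(b)}, respectively.
\end{theorem}

\begin{proof}
By Lemmas \ref{Energy} and \ref{Signs}, the conditions \eqref{Conditions} are necessary, and we assume them. For real
$p>\gamma$, the scalar version of \eqref{ODE} has the solution
\begin{equation*}
\varphi(p):=\frac{(p-\gamma)^{N}}{(p+\gamma)^{N+2\kappa}} .
\end{equation*}
If $N\geq0$, then $\kappa-\alpha=N+2\kappa\neq0$. The second row of $P^{-1}AP-\kappa$ in \eqref{Basis} then shows that the
eigenspace of $A$ for the eigenvalue $\kappa$ is spanned by $v:=P\,(N+2\kappa,\ \beta-\sigma\lambda)^\top$. In this case
we put
\begin{equation} \label{FN}
F_N(p):=\varphi(p)(p-B)^{-1}v
=P\begin{pmatrix}(N+2\kappa)(p-\gamma)^N(p+\gamma)^{-N-2\kappa-1}\\[1ex]
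(\beta-\sigma\lambda)(p-\gamma)^{N-1}(p+\gamma)^{-N-2\kappa}\end{pmatrix}.
\end{equation}
If (a) or (b) holds, \eqref{Laguerre} shows that the transform \eqref{F} of the function \eqref{Eigen} is $cF_N$, where
$c=\Gamma(2\kappa)$ in case (a) and $c=\Gamma(N+2\kappa)/(N-1)!$ in case (b).

Let $f$ be a radial eigenfunction. By Lemma \ref{Laplace}, $G(p)=\varphi(p)G_0$ for $p>\gamma$, with $G_0\neq0$ and
$AG_0=\kappa G_0$. Since $G$ is holomorphic at $p=\gamma$, the exponent $N$ is a non-negative integer. Hence $G_0$ is a
multiple of $v$, and $F$ is a nonzero multiple of $F_N$. Since $F$ is also holomorphic at $p=\gamma$, the second
component in \eqref{FN} forces $\beta-\sigma\lambda=0$ if $N=0$. Thus (a) or (b) holds, and by the uniqueness theorem $f$
is a multiple of \eqref{Eigen}.

Conversely, assume (a) or (b) and let $f$ be the function \eqref{Eigen}. It is nontrivial, and $f$ and $f/x$ are square
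integrable because $\kappa>\frac12$ and $\gamma>0$. Its transform is $F=cF_N$. Integrating by parts, we find for
$p>\gamma$
\begin{align*}
\int_0^\infty x^\kappa\expo^{-px}\left[xf'-(A+xB)f\right]\d x
&=-\frac{\d}{\d p}\left[(p-B)F\right]-(A+\kappa)F\\
&=-c\left[\varphi'(p)\,v+\varphi(p)(A+\kappa)(p-B)^{-1}v\right],
\end{align*}
and this vanishes by \eqref{Key}. By the uniqueness theorem, $f$ solves \eqref{R0}.
\end{proof}

In \cite{Schmid}, case (b) is written with $N=n+1$, $n\geq0$.

\section{The Kerr Case}

Let $Q=0$ and $m>0$, so that $\rho=M=|a|$, and write $L:=am$ as in Section 2. The first condition in \eqref{Conditions}
becomes $a\omega=-\frac k2$. It implies $\mu^2=k^2$, and the second condition becomes $|L|>\frac{|k|}2$. Moreover,
\begin{equation} \label{Kerr}
\kappa^2=\lambda^2+L^2-k^2,\qquad \alpha=\alpha(L):=\frac{2L^2-k^2}{\sqrt{4L^2-k^2}} .
\end{equation}
Since Theorem \ref{Result} requires $\alpha<0$, we obtain the following restriction, also due to Schmid.

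\begin{corollary}
A bound state in the extreme Kerr geometry has the energy $\omega=-\frac{kM}{2J}$, and it can exist only if
$\frac{|k|}{2}<Mm<\frac{|k|}{\sqrt2}$.
\end{corollary}

To construct bound states we solve the quantization condition for $\lambda$ and then adjust $L$ so that $\lambda$ is an
angular eigenvalue. No information about individual eigenvalue branches is needed.

\begin{theorem}[Schmid] \label{Existence}
For every half-integer $k$ there are sequences $a_n^-<0<a_n^+$, $n\in\N$, with
\begin{equation*}
\frac{|k|}{2m}<|a_n^\pm|<\frac{|k|}{\sqrt2\,m},\qquad \lim_{n\to\infty}|a_n^\pm|=\frac{|k|}{2m},
\end{equation*}
such that the extreme Kerr black hole with $M=|a_n^\pm|$ and $J=a_n^\pm M$ admits a bound state with azimuthal quantum
number $k$ and energy $\omega=-\frac{k}{2a_n^\pm}$.
\end{theorem}

\begin{proof}
Fix an integer $N\geq1$. As $|L|$ decreases to $\frac{|k|}2$, we have $\alpha(L)\to-\infty$. Choose
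$L_0\in(\frac{|k|}2,\frac{|k|}{\sqrt2})$ such that $\alpha(L)\leq-N-1$ for $\frac{|k|}2<|L|<L_0$, and for these $L$ put
\begin{equation*}
\lambda(L):=\sqrt{(N+\alpha(L))^2+k^2-L^2} .
\end{equation*}
With $a=L/m$, $\omega=-\frac k{2a}$ and $\lambda=\lambda(L)$, formula \eqref{Kerr} gives $\kappa=-N-\alpha\geq1$. So
\eqref{Conditions} and (b) hold, and a bound state exists as soon as $\lambda(L)$ is an angular eigenvalue.

The function $\lambda(L)$ is continuous and tends to $\infty$ as $|L|$ decreases to $\frac{|k|}2$. By Lemma \ref{Phase},
the same is true of $\Theta(L,\lambda(L))$. The intermediate value theorem now provides sequences
$L_n^+\in(\frac{|k|}2,L_0)$ and $L_n^-\in(-L_0,-\frac{|k|}2)$ with $|L_n^\pm|\to\frac{|k|}2$, along which
$\Theta(L,\lambda(L))\in\frac\pi4+\pi\Z$. By Lemma \ref{Phase}, each $\lambda(L_n^\pm)$ is an angular eigenvalue, and we
take $a_n^\pm:=L_n^\pm/m$.
\end{proof}

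\begin{remark}
The sequences in \cite{Schmid} follow one angular eigenvalue branch while $N\to\infty$. The proof above gives a pair of
sequences for each prescribed $N\geq1$, along which $\lambda\to\infty$.
\end{remark}

\begin{remark}
In \cite[Theorem 5.1]{BN} the absence of bound states in the extreme Kerr geometry is inferred from the vanishing of the
deficiency indices of the radial operator. These indices count square integrable solutions for non-real $\omega$ only,
so their vanishing does not exclude real eigenvalues and does not conflict with Theorem \ref{Existence}.
\end{remark}

\end{document}
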